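\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\swapnumbers
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Top}{\mathrm{Top}}
\newcommand{\PL}{\mathrm{PL}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{result}[thm]{Result}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{question}[thm]{Question}

\title{Every spherical space form group occurs for a refocusing spacetime, and static refocusing need not be strong}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a group is the fundamental group of a globally hyperbolic strongly refocusing spacetime of dimension at least $3$ if and only if it is finite and acts freely on a sphere. This includes groups with no free orthogonal action, such as the nonabelian group of order $21$. For each nontrivial group of odd order, we prove the converse of the Lorentzian Bott--Samelson theorem in all sufficiently large dimensions, and deduce Chernov's conjecture on causality and Legendrian linking in that range. We also answer a question of Chernov, Kinlaw, and Sadykov: for $n\geq3$ there are metrics on $S^n$, arbitrarily close to the round one, which are $Y^x$ metrics for some $x$ but are not $Y^p_l$ metrics for any $p$ and $l$. The associated static, geodesically complete spacetimes are refocusing and not strongly refocusing.
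\end{abstract}

\section{Introduction}

Manifolds are smooth unless we call them topological or piecewise linear (PL). All spacetimes are connected, globally hyperbolic, and of dimension at least $3$. The \emph{sky} of an event is the sphere of lightrays through it.

\begin{defin}[three kinds of refocusing]
A spacetime is \emph{strongly refocusing} if two distinct events have the same sky. It is \emph{refocusing} if there are an event $p$ and a sequence $(q_j)$, not accumulating at $p$, such that each neighborhood of $p$ is met by all lightrays through $q_j$ once $j$ is large. It is \emph{Legendrian refocusing} if $p$ and $(q_j)$ can be chosen so that the skies of the $q_j$ converge to the sky of $p$ in the $C^\infty$ topology.
\end{defin}

Low \cite{Low} identified refocusing as the obstruction to recovering a spacetime from its space of skies. The intermediate, Legendrian notion is due to Bauermeister \cite{B2}, who showed that it does not imply strong refocusing, although the two notions are realized by the same manifolds. The present paper asks which topologies can refocus, and whether the weak and strong notions still differ for static spacetimes.

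Necessary conditions on the topology are known. A refocusing spacetime has compact Cauchy surfaces with finite fundamental group \cite{Low,CR}. If it is Legendrian refocusing, the universal cover of a Cauchy surface has the integral cohomology ring of a compact rank one symmetric space (CROSS); see Theorem~\ref{thm:BS}. Much less is known about existence. The classical examples are quotients of CROSSes and manifolds such as exotic spheres, obtained by gluing a disc to a disc bundle \cite{Besse}. As far as we know, the fundamental group of every previous example acts freely and orthogonally on a sphere. Our first theorem determines all the groups that occur.

\begin{result}[Theorem~\ref{thm:groups}]
A group is the fundamental group of a strongly refocusing spacetime, or equivalently of a Legendrian refocusing spacetime, if and only if it is finite and all its subgroups of order $p^2$ or $2p$, with $p$ prime, are cyclic.
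\end{result}

By the theorem of Madsen, Thomas, and Wall \cite{MTW}, these are the finite groups which act freely on some sphere. They include $\Z/7\rtimes\Z/3$ and $SL_2(\mathbb F_p)$ for $p\geq7$, none of which is the fundamental group of a quotient of a round sphere \cite{Wolf}. For groups of odd order we also determine the manifolds, once the dimension is large.

\begin{result}[Theorem~\ref{thm:converse}]
For every group $G\neq1$ of odd order there is a number $n_0(G)$ with the following property. A manifold of dimension at least $n_0(G)$ with fundamental group $G$ is a Cauchy surface of a strongly refocusing spacetime if and only if its universal cover is a homotopy sphere.
\end{result}

Chernov \cite{C1} conjectured that Legendrian linking of skies detects causality in every spacetime whose underlying manifold carries no globally hyperbolic refocusing metric. This is known in dimensions $3$ and $4$ \cite{C1}, and when the universal cover of a Cauchy surface is noncompact \cite{CN} or lacks the cohomology ring of a CROSS \cite{C2}. Corollary~\ref{cor:chernov} proves the conjecture for all spacetimes whose fundamental group $G\ne1$ has odd order and whose dimension exceeds $n_0(G)$.

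We turn to static spacetimes.

\begin{defin}[$Y^x_l$ and $Y^x$ manifolds]
A complete Riemannian manifold $(M,h)$ is a \emph{$Y^x_l$ manifold} if all unit-speed geodesics leaving $x$ are back at $x$ at time $l>0$. If this holds for some $l$, we call $x$ \emph{self-focal}. It is a \emph{$Y^x$ manifold} if, for each small $\varepsilon>0$, there is a time $l>\varepsilon$ at which all these geodesics are within distance $\varepsilon$ of $x$. If their common starting point may vary with $\varepsilon$, one obtains the wider class of \emph{$\tilde Y^x$ manifolds}.
\end{defin}

The following problem was raised by Chernov, Kinlaw, and Sadykov \cite[Section~2]{CKS} and is listed as open in \cite[Appendix~A]{B2}.

\begin{question}
Is every $Y^x$ manifold, or even every $\tilde Y^x$ manifold, a $Y^x_l$ manifold for some $l$?
\end{question}

\begin{result}[Theorem~\ref{thm:static}]
For $n\geq3$, every $C^\infty$ neighborhood of the round metric on $S^n$ contains a $Y^x$ metric $h$ without self-focal points. The spacetime $(S^n\times\R,h-dt^2)$ is Legendrian refocusing and is not strongly refocusing.
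\end{result}

The examples in \cite{B2} are obtained by cutting a spacetime off at an exact focus and then perturbing it. Ours are geodesically complete, static perturbations of the Einstein universe, in which the approximate focusing comes from recurrence.

Section~\ref{sec:prelim} collects the results we quote. Section~\ref{sec:groups} constructs strongly refocusing metrics on topological spherical space forms. Section~\ref{sec:static} constructs the static examples and can be read independently.

\section{Preliminaries}\label{sec:prelim}

The following Bott--Samelson theorem rests on work of Frauenfelder, Labrousse, and Schlenk \cite{FLS}. It is proved in \cite{B1} for strongly refocusing spacetimes and in \cite[Section~4]{B2} in general.

\begin{thm}\label{thm:BS}
A Cauchy surface $M$ of a Legendrian refocusing spacetime is compact, $\pi_1M$ is finite, and the universal cover $\widetilde M$ has the integral cohomology ring of a CROSS.
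\end{thm}

\begin{lem}\label{lem:three}
If $\widetilde M$ is closed with the integral cohomology ring of a CROSS and $|\pi_1M|\geq3$, then $\widetilde M$ is an odd-dimensional homotopy sphere.
\end{lem}
\begin{proof}
Otherwise the ring is generated by one class of even degree. Deck transformations preserve this class up to sign, so some nontrivial one fixes it. That transformation has positive Lefschetz number, which is impossible.
\end{proof}

Let $G$ be a finite group. A \emph{free $G$-sphere} is an oriented topological sphere of odd dimension with a free action of $G$. Joins of free $G$-spheres are free $G$-spheres. Two free $G$-spheres are \emph{$h$-cobordant} if their quotients are topologically $h$-cobordant, compatibly with the orientations and the identifications of the fundamental groups with $G$. We use the following facts; see \cite{Ham} for a survey.

\begin{itemize}
\item[(S1)] $G$ acts freely on some sphere if and only if its subgroups of order $p^2$ and $2p$ are cyclic \cite{MTW}.

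\item[(S2)] A free $G$-sphere $\Sigma^n$ has a $k$-invariant $\kappa(\Sigma)$, which generates $H^{n+1}(G;\Z)\cong\Z/|G|$. It is multiplicative under joins, and multiplication by it is an isomorphism in positive degrees. Two free $G$-spheres have the same $k$-invariant exactly when there is an equivariant map of degree one between them. Such a map is unique up to equivariant homotopy.

\item[(S3)] In dimensions at least $5$, two free $G$-spheres are $h$-cobordant if and only if their open cones are equivariantly homeomorphic, preserving orientation. This follows from the invertibility of $h$-cobordisms \cite{Mil,KS}. Since the cone on a join is the product of the cones, joins are well defined on $h$-cobordism classes.

\item[(S4)] Let $G$ be cyclic of odd order. Joining with a circle on which $G$ acts freely by rotations is a bijection from free $G$-spheres of dimension $n\geq5$ to those of dimension $n+2$. This holds for PL isomorphism classes and for $h$-cobordism classes, by the classification of fake lens spaces \cite{BPW}, \cite[\S14E]{Wall}.

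\item[(S5)] A free PL involution on $S^{4k+3}$, $k\geq1$, is the join of $S^0$ with a free PL involution on $S^{4k+2}$ if and only if its Browder--Livesay invariant vanishes \cite{BL}. This invariant is a signature defect and depends only on the topological type of the involution \cite[\S\S13B,~14B,~14D]{Wall}.
\end{itemize}

\section{Every spherical space form group occurs}\label{sec:groups}

Here is the plan. Let $G\neq1$ act freely on a sphere $\Sigma$. We want the graph in $\Sigma\times\R$ of a function $f$ with two critical points to be a light cone which closes up. Fitting a metric to a single prescribed wave front is the method of Gluck and Singer \cite{GS}, adapted to null hypersurfaces in \cite{B2}. Our metric must be $G$-invariant, so it has to fit all translates of the graph at once, and these cross each other. We reduce this problem to the acyclicity of certain subsets of $\Sigma$. The acyclicity conditions follow from a compact family of simpler conditions, each of which can be met using one subgroup of prime order. On a large join, different factors can take care of different members of the family.

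\subsection{A topological criterion for strong refocusing}

\begin{defin}[admissible and transverse functions]
Put $G^*=G\setminus\{1\}$. For $f:\Sigma\to\R$ write
\[
u_a=f-f\circ a,\qquad u=(u_a)_{a\in G^*}:\Sigma\to\R^{G^*}.
\]
A \emph{box} in $\R^{G^*}$ is a product of sets of the form $\{0\}$, $(-\infty,0]$, $[0,\infty)$ or $\R$. We call $f$ \emph{admissible} if
\begin{itemize}
\item[(A1)] $u^{-1}(B)$ is nonempty, connected and simply connected for every box $B$;
\item[(A2)] $A_S=\{u_a\leq0\text{ for all }a\in S\}$ is acyclic over $\Z$ for every nonempty $S\subseteq G^*$.
\end{itemize}
If $\Sigma$, the action and $f$ are smooth, we call $f$ \emph{transverse} if at each point the differentials of those $u_a$ which vanish there are linearly independent.
\end{defin}

\begin{lem}\label{lem:rays}
Let $G$ act freely and smoothly on a homotopy sphere $\Sigma$ of dimension at least $6$ which carries a transverse admissible function. Then there are a transverse Morse function $f$ with exactly two critical points $x_-,x_+$ and a vector field $V$ such that
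\begin{equation}\label{eq:rays}
Vf>0\ \text{ on }\Sigma\setminus\{x_-,x_+\},\qquad Vu_a>0\ \text{ on }\{u_a=0\}\quad(a\in G^*).
\end{equation}
\end{lem}

\begin{proof}
We construct $V$ from the given function $f$, and then change $f$. For $S\subseteq G^*$ put $S'=G^*\setminus S$ and
\[
R_S=\{u_a\geq0\text{ for }a\in S,\ \ u_a\leq0\text{ for }a\in S'\}.
\]
This is a compact manifold with corners. Let $\partial_-R_S$ be the union of its faces $\{u_a=0\}$ with $a\in S$, and let $\partial_+R_S$ be the union of the other faces. By (A1) and van Kampen's theorem, $R_S$ and every nonempty union of its faces are simply connected.

If $S$ and $S'$ are nonempty, then excision, (A2) and the Mayer--Vietoris sequence give
\[
H_*(R_S,\partial_-R_S)\cong H_*\Big(A_{S'},\bigcup_{a\in S}A_{S'\cup\{a\}}\Big)=0.
\]
By duality $H_*(R_S,\partial_+R_S)=0$ too. Thus $R_S$ is a simply connected relative $h$-cobordism. The region $R_\emptyset=A_{G^*}$ is acyclic. So is $R_{G^*}$, by Alexander duality applied to the acyclic set $\bigcup_aA_{\{a\}}$. These two regions are contractible with simply connected boundary, so they are discs once their corners are rounded.

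By transversality there are a small $\delta>0$ and a vector field $V_0$ with $V_0u_a=1$ on $\{|u_a|\leq\delta\}$ for all $a$. Let $m_-$ and $m_+$ be sufficiently fine regularized minima of the families $(u_a)_{a\in S}$ and $(-u_a)_{a\in S'}$, omitting an empty family. Then $R'_S=\{m_\pm\geq\delta/2\}$ is obtained from $R_S$ by removing a collar and rounding the corners within $\partial_-R_S$ and within $\partial_+R_S$. On $R_S$ we have
\begin{equation}\label{eq:collar}
V_0m_-=1\ \text{ where }m_-\leq\delta/2,\qquad V_0m_+=-1\ \text{ where }m_+\leq\delta/2.
\end{equation}
By the relative $h$-cobordism theorem, we can change $V_0$ in the interior of $R'_S$ so that every orbit runs from the incoming face to the outgoing face. In the discs $R'_\emptyset$ and $R'_{G^*}$ we instead make all orbits issue from a radial source $x_-$, or converge to a radial sink $x_+$. Call the resulting field $V$.

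An orbit of $V$ crosses each wall $\{u_a=0\}$ at most once. By \eqref{eq:collar} it passes through each $R'_S$ at most once and spends finite time in $R_S\setminus R'_S$. Every nonconstant orbit therefore runs from $x_-$ to $x_+$. Interpolating along the orbits gives a Morse function $\mu$ with $V\mu>0$ away from its two critical points $x_\pm$.

Decrease $\delta$ so that $Vu_a>0$ on $\{|u_a|\leq\delta\}$. Choose a smooth $\sigma:\R\to\R$ whose derivative is positive on $(-\delta,\delta)$ and zero elsewhere, and put
\[
T(y,t)=\sum_{a\in G}\sigma\big(t-f(ay)\big),\qquad f_0(y)=T(y,f(y))=\sigma(0)+\sum_{a\in G^*}\sigma(u_a(y)).
\]
Then $Vf_0\geq0$, and $f_0$ is constant near each of $x_\pm$. Since $T$ is $G$-invariant,
\[
f_0(y)-f_0(ay)=u_a(y)\int_0^1\partial_tT\big(y,f(ay)+s\,u_a(y)\big)\,ds.
\]
The integrand is nonnegative and is positive at $s=0$. So passing from $f$ to $f_0$ multiplies each $u_a$ by a positive smooth function. Hence $f_0$ is transverse and satisfies the second condition in \eqref{eq:rays}. Both properties are $C^1$-open, so $f_0+\varepsilon\mu$ is the required function for small $\varepsilon>0$.
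\end{proof}

\begin{lem}\label{lem:ellipsoid}
Let $p_1,\dots,p_r$ be affinely independent points of a finite-dimensional real vector space. Suppose that for each $i$ there is a linear form $\ell_i$ with $\ell_i(p_i)>0$ and $\ell_i(p_i)\geq\ell_i(p_j)$ for all $j$. Then there are a positive definite quadratic form $A$ and a linear form $B$ with $A(p_i)+B(p_i)=1$ for all $i$. Locally, $A$ and $B$ can be chosen to depend smoothly on the points.
\end{lem}

\begin{proof}
If the points are linearly independent, make them orthonormal and take $B=0$. Otherwise $\sum\lambda_ip_i=0$ with $\sum\lambda_i=1$. If $\lambda_1$ were the only positive coefficient, we would get $0=\sum\lambda_i\ell_1(p_i)\geq\ell_1(p_1)>0$. So we may assume $\lambda_1,\lambda_2>0$.

Choose affine functions $\xi_i$ with $\xi_i(p_j)=\delta_{ij}$; then $\xi_i(0)=\lambda_i$. The convex polynomial
\[
q=(\lambda_2\xi_1-\lambda_1\xi_2)^2-\lambda_2^2\xi_1-\lambda_1^2\xi_2
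\]
vanishes at every $p_i$ and is negative at $0$. Adding a small positive multiple of $|p|^2-\sum|p_i|^2\xi_i(p)$ keeps these properties and makes $q$ strictly convex. After rescaling, $q=A+B-1$. For nearby points $p_i'$, with smoothly varying $\xi'_i$, rescale $q-\sum q(p_i')\xi_i'$.
\end{proof}

\begin{prop}\label{prop:criterion}
Under the hypotheses of Lemma~\ref{lem:rays}, $M=\Sigma/G$ is a Cauchy surface of a strongly refocusing spacetime $(M\times\R,g)$.
\end{prop}

\begin{proof}
Take $f$ and $V$ from Lemma~\ref{lem:rays}. Compose $f$ with an increasing homeomorphism onto $[0,1]$, which is a diffeomorphism of the open intervals, so that in Morse coordinates $f=|y|$ near $x_-$ and $f=1-|y|$ near $x_+$. Transversality and \eqref{eq:rays} are preserved.

We construct a smooth $G$-invariant family of positive definite quadratic forms $A_{y,t}$ and linear forms $B_{y,t}$ on $T^*_y\Sigma$ such that
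\begin{equation}\label{eq:eikonal}
(A_{y,t}+B_{y,t})\big(d(f\circ a)_y\big)=1\qquad\text{whenever }f(ay)=t\in(0,1).
\end{equation}
Fix $(y,t)$ with $0<t<1$, and consider the covectors $p_a=d(f\circ a)_y$ with $f(ay)=t$. For two such indices $a\neq b$, the function $u_{ba^{-1}}$ vanishes at $ay$, and its differential pulls back to $p_a-p_b$. By transversality the $p_a$ are affinely independent. By \eqref{eq:rays}, the vector $(da)^{-1}V(ay)$ pairs positively with $p_a$ and with each $p_a-p_b$. Lemma~\ref{lem:ellipsoid} therefore solves \eqref{eq:eikonal} near $(y,t)$.

Near $(x_-,0)$ and $(x_+,1)$ only one sheet is present, and we take $A$ Euclidean in the Morse coordinates and $B=0$. Away from all sheets there is no condition. The conditions on $(A,B)$ are convex, so a partition of unity on $M\times\R$ gives a global solution which agrees with these choices near the two vertices.

Define $g$ by its dual quadratic form
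\[
g^*(p+\tau\,dt)=A(p)-\tau B(p)-\tau^2=A(p)+\tfrac14B(p)^2-\big(\tau+\tfrac12B(p)\big)^2 .
\]
This metric is Lorentzian and $G$-invariant, and $dt$ is timelike. Causal curves parametrized by $t$ have bounded speed on each compact slab, so the slices of $t$ are Cauchy surfaces.

By \eqref{eq:eikonal}, $df-dt$ is null along the graph of $f$ over $\Sigma\setminus\{x_\pm\}$. This graph is thus a null hypersurface, and its generators are null pregeodesics. They are defined for all $t\in(0,1)$, because the levels of $f$ are compact. Near each vertex, $g$ is the Minkowski metric and the graph is half of the light cone. Hence every null geodesic through $(x_-,0)$ passes through $(x_+,1)$, and conversely. The images of these events in $M\times\R$ have the same sky.
\end{proof}

The criterion is insensitive to Whitehead torsion.

\begin{lem}\label{lem:torsion}
Let $\Sigma$ be as in Lemma~\ref{lem:rays}, with $\dim\Sigma\geq|G|+4$. If $M'$ is smoothly $h$-cobordant to $\Sigma/G$, then $\widetilde{M'}$ also carries a transverse admissible function.
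\end{lem}

\begin{proof}
Set $u_1=0$. The identity $u_a(by)=u_{ab}(y)-u_b(y)$ says that $u$ is equivariant for a linear action of $G$ on $\R^{G^*}$. Conversely, every equivariant map $u$ comes from the function $|G|^{-1}\sum_au_a$.

The manifold $Z=u^{-1}(0)$ is simply connected of dimension at least $5$. For a small invariant round disc $D$ we have $u^{-1}(D)\cong Z\times D$ equivariantly. Let $(W;Z,Z')$ be the universal cover of an $h$-cobordism on $Z/G$ with prescribed torsion. Attaching $W\times_GD$ to the top of $(\Sigma/G)\times[0,1]$ along $Z\times_GD$ gives an $h$-cobordism with the same torsion. By the classification of $h$-cobordisms \cite{Mil}, we can choose $W$ so that
\[
\widetilde{M'}=\big(\Sigma\setminus (Z\times\operatorname{int}D)\big)\ \cup\ (W\times\partial D)\ \cup\ (Z'\times D).
\]
Keep $u$ on the first piece. On the other two use $(w,v)\mapsto r(w)v$ and $(z,v)\mapsto v/2$, where $r:W\to[\frac12,1]$ is invariant, equals $1$ on $Z$ and $\frac12$ on $Z'$, and serves as the collar coordinate at both ends. The resulting map $u'$ is smooth, equivariant, and transverse to all coordinate subspaces. For each box $B$, the space $u^{-1}(B)\cup\big(W\times(D\cap B)\big)$ deformation retracts onto both $u^{-1}(B)$ and $u'^{-1}(B)$. So admissibility is preserved.
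\end{proof}

\subsection{Large joins carry admissible functions}

Call a free PL $G$-sphere \emph{locally suspended} if its restriction to each subgroup $C$ of prime order $p$ is PL isomorphic to a join $P*\Sigma'$ of $C$-spaces. Here $P$ is a $p$-gon rotated freely by $C$ if $p$ is odd, and $P=S^0$ if $p=2$.

We will use the following observation. If $w$ is linear on the simplices of a complex, then $\{w\leq0\}$ deformation retracts onto the full subcomplex spanned by the vertices where $w\leq0$. In a join, this subcomplex is the join of the corresponding subcomplexes of the factors. Consequently,
\begin{equation}\label{eq:join}
\{w\leq0\}\text{ is contractible in a join if it is contractible in one factor.}
\end{equation}

\begin{prop}\label{prop:joins}
Let $\Sigma_0$ be a locally suspended free PL $G$-sphere of dimension at least $|G|$. There is $N_0\geq|G|+3$ with the following property. If $\Sigma$ is the join of $N_0$ copies of $\Sigma_0$ with a free PL $G$-sphere, and $\Sigma/G$ is given a smooth structure compatible with its PL structure, then $\Sigma$ carries a transverse admissible function.
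\end{prop}

\begin{proof}
Choose a $G$-invariant triangulation $K_0$ of $\Sigma_0$ which subdivides an invariant join triangulation of $P*\Sigma'$ for every subgroup $C$ of prime order. After barycentric subdivision, the vertices of each simplex lie in distinct $G$-orbits. We triangulate the last factor of $\Sigma$ with the same property, and give $\Sigma$ the join triangulation $K$. The translates of any simplex of $K$ are then pairwise disjoint.

\emph{Step 1: one convex combination at a time.} For each $C$, consider the functions $w$ which are linear on the simplices of $P*\Sigma'$ and sum to zero over every $C$-orbit. No simplex contains a whole orbit, so evaluation at any point is a nonzero linear form on this space. We can therefore choose such a function $w_C$ which vanishes at no vertex of $K_0$ and is negative at exactly one vertex of $P$. By \eqref{eq:join}, $\{w_C\leq0\}$ is contractible.

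Let $\Delta$ be the simplex of probability vectors on $G^*$. For $\lambda\in\Delta$ write
\[
u_\lambda=\sum_a\lambda_au_a=f-\sum_a\lambda_a\,f\circ a .
\]
Fix $\lambda$. Let $H$ be the subgroup generated by its support, and let $C\leq H$ have prime order. On the functions on one $H$-orbit of vertices, the kernel of $f\mapsto u_\lambda$ consists of the constants, by the maximum principle. Its image is contained in the functions with sum zero, and so equals that space. Since $w_C$ sums to zero on every $H$-orbit, there is a function $f_\lambda$, linear on the simplices of $K_0$, for which $u_\lambda=w_C$.

The signs of $u_\lambda$ at the vertices do not change when $\lambda$ and $f_\lambda$ are perturbed, so $\{u_\lambda\leq0\}$ stays contractible. By compactness of $\Delta$, there are finitely many functions $f_1,\dots,f_m$ on $K_0$ such that, for every $\lambda$, at least one of them has $\{u_\lambda\leq0\}$ contractible, and such that this persists under small changes of their values at the vertices.

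Put $N_0=m+|G|+2$. We define $f$ on the vertices of $K$ and extend it linearly. On the first $m$ factors use $f_1,\dots,f_m$. In each of the next $|G|+2$ factors choose a simplex with $|G|$ vertices. Its translates are disjoint, so we can arrange that $u$ maps it onto a simplex containing $0$ in its interior. Then $u$ has a zero in each of these factors, also after a small perturbation. The remaining values are arbitrary. Steps 2 and 3 apply to $f$ and to all nearby functions linear on the simplices of $K$.

\emph{Step 2: condition (A2).} For nonempty $S\subseteq G^*$, let $\Delta_S$ be the corresponding face of $\Delta$, and consider the compact set
\[
E_S=\{(y,\lambda)\in\Sigma\times\Delta_S\mid u_\lambda(y)\leq0\}.
\]
Its fibers over $\Delta_S$ are contractible, by Step 1 and \eqref{eq:join}. Its projection to $\Sigma$ has convex fibers and image $\bigcup_{a\in S}A_{\{a\}}$. The Vietoris--Begle theorem, applied to both projections, shows that this union is acyclic. Since this holds for every nonempty $S$, induction on $|S|$ with the Mayer--Vietoris sequence shows that the intersections $A_S$ are acyclic.

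\emph{Step 3: condition (A1).} Let $B$ be a box and $Y=u^{-1}(B)$. Let $v_1,\dots,v_{|G|+2}$ be zeros of $u$ in distinct factors, and let $\operatorname{St}_i$ be the union of the closed simplices of $K$ containing $v_i$. By the join structure, any intersection of the sets $Y\cap\operatorname{St}_i$ is star-shaped about each of the corresponding points $v_i$. Here we use that $B$ is convex and contains $0$. By the nerve theorem, $Y'=Y\cap\bigcup_i\operatorname{St}_i$ is contractible.

The intersections of $Y$ with the simplices of $K$ are convex polytopes, and they make $Y$ a cell complex. As $u$ has $|G|-1$ components, every point of the $1$-skeleton of $Y$ lies in a simplex of dimension at most $|G|$. Such a simplex misses one of the $|G|+2$ chosen factors, so it lies in some $\operatorname{St}_i$. Thus the $1$-skeleton of $Y$ is contained in the contractible set $Y'$, which proves (A1).

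\emph{Step 4: smoothing the function.} An invariant subdivision $K_1$ of $K$ is a smooth triangulation of $\Sigma$. Changing $f$ on the translates of a simplex of $K$ lets us add an arbitrary constant to $u$ on that simplex. By Sard's theorem, we may therefore perturb the values at the vertices of $K$ so that $0$ is a regular value of $(u_a)_{a\in S}$ on every open simplex of $K_1$, for every $S$.

Let $y$ lie in the open simplex $\tau$ of $K_1$, and put $S=\{a\mid u_a(y)=0\}$. Choose smooth vector fields $W_a$, $a\in S$, which are tangent to $\tau$ at $y$ and satisfy $W_au_b(y)=\delta_{ab}$ for $b\in S$. For each $c\in G$, the almost everywhere defined function $W_a(f\circ c)$ is continuous at $y$, because all one-sided differentials there agree on $T_y\tau$.

Let $\tilde f$ be obtained from the Lipschitz function $f$ by convolution in charts and a partition of unity. Its derivative along a vector field is an average of nearby derivatives of $f$, up to an error tending uniformly to zero with the smoothing scale. Hence the matrix $(W_a\tilde u_b)$ is invertible on a fixed neighborhood of $y$ for all sufficiently fine smoothings. By compactness there is $r>0$, independent of the scale, such that at each point the differentials $d\tilde u_a$ with $|\tilde u_a|\leq r$ are independent. In particular $\tilde f$ is transverse.

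Write $B_\varepsilon$ for the closed $\varepsilon$-neighborhood of a box in the maximum norm. For $\varepsilon<r/2$, the set $\tilde u^{-1}(B_\varepsilon)$ deformation retracts onto $\tilde u^{-1}(B)$: move one coordinate at a time, along a vector field preserving the other small coordinates. For small $\varepsilon$ the inclusion $u^{-1}(B)\subseteq u^{-1}(B_\varepsilon)$ is also a homotopy equivalence, since the two sets meet the same simplices, in convex sets. Fix a sufficiently small $\varepsilon$ and make $|\tilde u-u|\leq\varepsilon$. In the chain
\[
u^{-1}(B)\subseteq\tilde u^{-1}(B_\varepsilon)\subseteq u^{-1}(B_{2\varepsilon})\subseteq\tilde u^{-1}(B_{3\varepsilon}),
\]
both composites of two consecutive inclusions are homotopy equivalences, so all three inclusions are. Thus $\tilde u^{-1}(B)\simeq u^{-1}(B)$, and $\tilde f$ is admissible.
\end{proof}

\subsection{A free sphere whose joins can be smoothed}

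It remains to find $\Sigma_0$. Following the method of \cite{MTW}, we compare with linear actions of small subgroups. Let $\F$ be the family of subgroups of $G$ which are either $2$-hyperelementary (they have a cyclic normal subgroup with quotient a $2$-group) or $p$-elementary for an odd prime $p$ (they are the product of a cyclic group and a $p$-group). This family contains all Sylow subgroups. The next lemma is a form of Dress induction for structure sets, a subject developed by Nicas \cite{Nicas}. We derive the version we need.

\begin{lem}\label{lem:induction}
Let $\Sigma$ be a free $G$-sphere of dimension $n\geq5$. For each $H\in\F$ let $\Sigma_H$ be a free $H$-sphere with $\kappa(\Sigma_H)=\kappa(\Sigma|_H)$, and suppose that their $h$-cobordism classes are compatible with restriction and conjugation. Then there is a free $G$-sphere with $k$-invariant $\kappa(\Sigma)$, unique up to $h$-cobordism, whose restriction to each $H\in\F$ is $h$-cobordant to $\Sigma_H$.
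\end{lem}

\begin{proof}
Let $\mathcal S(H)$ be the topological structure set of $\Sigma/H$, taken up to $h$-cobordism. By (S2), the claim is that $\mathcal S(G)\to\lim_{H\in\F}\mathcal S(H)$ is bijective, where the limit is over restrictions and conjugations. Surgery gives exact sequences of abelian groups
\[
0\to L^h_{n+1}(\Z H)/I(H)\to\mathcal S(H)\to\mathcal N(H)\to L^h_n(\Z H).
\]
Here $\mathcal N(H)$ is the group of normal invariants of $\Sigma/H$, and $I(H)$ is the image of the normal invariants of $(\Sigma/H)\times[0,1]$ relative to the boundary. Both kinds of normal invariants are generalized cohomology groups of $\Sigma/H$. The sequences are natural for restriction and conjugation, and the surgery obstruction maps are maps of Mackey functors \cite{Ranicki,Nicas}. Dress's theorem \cite{Dress2} states that $L^h_j(\Z G)\cong\lim_\F L^h_j(\Z H)$.

The Burnside ring acts on the generalized cohomology of $\Sigma/H$ through stable cohomotopy, in which elements of degree zero are nilpotent. The indices of the Sylow subgroups $P$ have no common factor, so some integer combination $e$ of the $G$-sets $G/P$ has cardinality $1$. For large $j$, the element $1-(1-e)^j$ acts as the identity, and it is a combination of orbits with stabilizers of prime power order. In particular,
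\begin{equation}\label{eq:sylow}
\text{generalized cohomology classes on }\Sigma/G\text{ are detected on the covers }\Sigma/P.
\end{equation}
It also follows that the Mackey functors $\mathcal N$ and $I$ are projective relative to $\F$. Their Amitsur complexes are therefore exact \cite{Dress1}. So $\mathcal N(G)=\lim_\F\mathcal N$, $I(G)=\lim_\F I$, and $\lim^1_\F I=0$. Hence $L^h_{n+1}/I$ is also computed by its limit over $\F$.

Now take a compatible family of structures. Its normal invariants come from a unique element of $\mathcal N(G)$. The surgery obstruction of this element vanishes on $\F$, and hence vanishes, so the element lifts to $\mathcal S(G)$. The restrictions of the lift differ from the given family by an element of $\lim_\F L^h_{n+1}/I$, and this difference can be corrected in exactly one way.
\end{proof}

\begin{lem}\label{lem:sphere}
Suppose that $G\neq1$ acts freely on a sphere. There is a locally suspended free PL $G$-sphere $\Sigma_0$ of dimension at least $\max(7,|G|)$ such that
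\begin{itemize}
\item[(i)] for $H\in\F$, $\Sigma_0|_H$ is $h$-cobordant to the unit sphere of a free complex representation;
\item[(ii)] for every even $N\geq2$, the quotient $\Sigma_0^{*N}/G$ of the $N$-fold join has a compatible smooth structure.
\end{itemize}
\end{lem}

\begin{proof}
Each $H\in\F$ is solvable, and by (S1) its subgroups of order $pq$ are cyclic for all primes $p,q$. So $H$ has a free complex representation \cite[Theorem~6.1.11]{Wolf}. The sum of its Galois conjugates is free and has rational character. In such a representation, an element of order $k$ has all primitive $k$-th roots of unity as eigenvalues, with equal multiplicities. The representation is therefore determined by its dimension.

Taking sums and joins, we find such representations $V_H$ of a common real dimension $d$, and a free $G$-sphere $\Sigma$ of dimension $d-1$. We may take $d$ large and divisible by $4$. The $V_H$ are compatible with restriction and conjugation. The classes $\kappa(S(V_H))$ and $\kappa(\Sigma|_H)$ differ by a unit modulo $|H|$, so they become equal when all spheres are replaced by their $\varphi(|G|)$-fold joins, where $\varphi$ is Euler's function. Lemma~\ref{lem:induction} now gives $\Sigma_0$ satisfying (i).

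The Kirby--Siebenmann class of $\Sigma_0/G$ vanishes on the cover belonging to a Sylow $2$-subgroup, so it is zero. We choose a PL structure \cite{KS}. By (S4), $\Sigma_0$ is a suspension for each subgroup of odd prime order. For a subgroup $C$ of order $2$, (i) and $\mathrm{Wh}(C)=0$ show that $\Sigma_0/C$ is homeomorphic to real projective space, so (S5) applies. Hence $\Sigma_0$ is locally suspended.

For (ii), let $E$ be the open cone on $\Sigma_0$. It is a PL Euclidean space with a PL action of $G$. Put $M=\Sigma_0^{*N}/G$, and let $\xi$ be the flat bundle over $M$ with fiber $E$. We have $M\times\R=(E^N\setminus0)/G$. Its tangent microbundle is the flat bundle with fiber $E^N$, taken along the diagonal section. That section is homotopic to the zero section, so the stable PL tangent bundle of $M$ is $N\xi$.

By (i) and (S3), the pullback of $\xi$ to each Sylow cover is topologically isomorphic to a vector bundle. Since $\Top/\PL\simeq K(\Z/2,3)$, the stable difference of these two PL bundles has order at most $2$. Thus, for even $N$, the bundle $N\xi$ is stably a vector bundle on each Sylow cover. The obstruction to smoothing $M$ is the image of $N\xi$ in $[M,B(\PL/O)]$ \cite{HM}. This is a generalized cohomology group \cite{BV}, so the obstruction vanishes by \eqref{eq:sylow}.
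\end{proof}

\subsection{Proofs of the main theorems}

\begin{thm}\label{thm:groups}
For a group $G$ the following are equivalent:
\begin{itemize}
\item[(i)] $G$ is the fundamental group of a strongly refocusing spacetime;
\item[(ii)] $G$ is the fundamental group of a Legendrian refocusing spacetime;
\item[(iii)] $G$ is finite, and for all primes $p$ its subgroups of order $p^2$ and $2p$ are cyclic.
\end{itemize}
\end{thm}

\begin{proof}
Clearly (i) implies (ii). Assume (ii). Then $G$ is finite by Theorem~\ref{thm:BS}. By Lemma~\ref{lem:three}, either $|G|\leq2$ or $G$ acts freely on a homotopy sphere, which is a topological sphere. So (iii) follows from (S1).

Assume (iii). The Einstein universe settles the case $G=1$. Otherwise take $\Sigma_0$ from Lemma~\ref{lem:sphere} and an even number $N>N_0$. Then $\Sigma_0^{*N}/G$ can be smoothed, and Propositions~\ref{prop:joins} and~\ref{prop:criterion} give (i).
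\end{proof}

\begin{thm}\label{thm:converse}
Let $G\neq1$ have odd order. There is $n_0(G)$ such that a connected manifold $M$ with $\pi_1M\cong G$ and $\dim M\geq n_0(G)$ is a Cauchy surface of a strongly refocusing spacetime if and only if $\widetilde M$ is a homotopy sphere.
\end{thm}

\begin{proof}
Necessity is Theorem~\ref{thm:BS} together with Lemma~\ref{lem:three}. For sufficiency we may assume that $G$ acts freely on some sphere. Its Sylow subgroups are then cyclic, so $\F$ consists of the cyclic subgroups. Put $J=\Sigma_0^{*N_0}$, with $\Sigma_0$ from Lemma~\ref{lem:sphere}.

By (S2), the $k$-invariants of free $G$-spheres fall into finitely many classes modulo multiplication by $\kappa(J)$. Choose a sphere of dimension at least $5$ in each class, and let $n_0(G)$ exceed all their dimensions. If $\widetilde M$ is a homotopy sphere of dimension at least $n_0(G)$, then $\kappa(\widetilde M)=\kappa(J*\Sigma')$ for some free $G$-sphere $\Sigma'$ of dimension at least $5$. Indeed, one can take the join of the chosen representative with a suitable number of copies of $J$.

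For $H\in\F$, the sphere $J|_H$ is $h$-cobordant to a join of linear circles. By (S3) and (S4), there is a unique $h$-cobordism class of free $H$-spheres $\Sigma_H$ with $J*\Sigma_H$ $h$-cobordant to $\widetilde M|_H$. Uniqueness makes these classes compatible, and $\kappa(\Sigma_H)=\kappa(\Sigma'|_H)$ by (S2). Lemma~\ref{lem:induction} assembles them into a free $G$-sphere $\Sigma''$. By the uniqueness statement in the same lemma, $\widetilde M$ is $h$-cobordant to $J*\Sigma''$.

Since $|G|$ is odd, the groups $H^3(-;\Z/2)$ and $H^4(-;\Z/2)$ vanish for $\Sigma''/G$ and for $M_1=(J*\Sigma'')/G$. These manifolds therefore have unique PL structures \cite{KS}. The smooth structure of $M$ extends over the $h$-cobordism and induces one on $M_1$, which we may take to be compatible with the PL structure of the join. Proposition~\ref{prop:joins} gives a transverse admissible function on $\widetilde{M_1}$, and Lemma~\ref{lem:torsion} gives one on $\widetilde M$. Proposition~\ref{prop:criterion} completes the proof.
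\end{proof}

\begin{cor}\label{cor:chernov}
Let $(X,g)$ be a spacetime whose fundamental group $G\neq1$ has odd order, with $\dim X>n_0(G)$. If $X$ carries no globally hyperbolic refocusing metric, then two events of $(X,g)$ are causally related if and only if their skies intersect or are Legendrian linked.
\end{cor}

\begin{proof}
Write $X\cong M\times\R$ with $M$ a smooth Cauchy surface. By Theorem~\ref{thm:converse}, $\widetilde M$ is not a homotopy sphere. By Lemma~\ref{lem:three}, it is either noncompact or does not have the cohomology ring of a CROSS. The conclusion is proved in \cite{CN} in the first case and in \cite[Theorem~2.1]{C2} in the second.
\end{proof}

\section{Static refocusing spacetimes need not be strongly refocusing}\label{sec:static}

We place two small lenses at antipodal points of the round sphere, so that the second undoes the first. The point $x$ lies between them. On the other arc between the lenses we insert a twist, which rotates the passing rays by an irrational angle. The wave front from $x$ acquires a dent at one lens, and the other lens removes the dent only if the accumulated rotation is trivial. This never happens exactly, but it happens to arbitrary precision. The use of an irrational rotation to disturb a periodic geodesic flow goes back to Katok's Finsler examples \cite{Katok}.

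\subsection{Two lenses and a twist}

Let $n\geq3$, let $e_0,\dots,e_n$ be the standard basis of $\R^{n+1}$, and put $x=e_0$. We use polar coordinates $(s,v)\mapsto\cos s\,e_0+\sin s\,v$, with $v$ in the unit sphere of $e_0^\perp$. This sphere is identified with the unit tangent sphere $S_x$. Let $R_\theta$ be the rotation by $\theta$ in the $(e_2,e_3)$-plane, acting on points and tangent vectors, and let $K$ be its generating vector field. Put $r=1/100$ and $z=\cos r\,e_1+\sin r\,e_2$.

\emph{The lenses.} Let $\rho$ be the round distance from $z$. Choose a small smooth function $k\geq0$, not identically zero, with compact support in $(0,r/2)$. Extend it from $[0,\pi/2]$ to $[0,\pi]$ by $k(\pi-\rho)=-k(\rho)$. The Zoll metric
\[
h_Z=(1+k(\rho))^2d\rho^2+\sin^2\!\rho\;g_{S^{n-1}}
\]
is round outside the balls of radius $r/2$ about $\pm z$. All its unit-speed geodesics have period $2\pi$, since each lies in a totally geodesic Zoll surface of revolution \cite[Chapter~4]{Besse}. If $Z$ denotes the time-$\pi$ map of its geodesic flow, then $Z^2=\mathrm{id}$.

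\emph{The twist.} Let $\chi(v)$ be a smooth function of the angle between $v$ and $e_1$, equal to $1$ for angles at most $1/5$ and to $0$ for angles at least $1/4$. Let $\beta(s)$ be smooth, with integral $1$ and support in $(2\pi/3,5\pi/6)$. Choose a small $\alpha$ with $\alpha/2\pi$ irrational. On the support of $\beta\chi$, replace the round metric by
\[
ds^2+\sin^2\!s\;\big|dv-\alpha\beta(s)\chi(v)K(v)\,ds\big|^2 .
\]
The gradient of $s$ is then the unit field $\partial_s+\alpha\beta\chi K$, so its integral curves are geodesics. Where $\chi=1$, the map $(s,v)\mapsto\big(s,R_{-\alpha\int_0^s\beta}\,v\big)$ is an isometry to the round metric. A geodesic crossing this part of the twist therefore emerges as its round continuation rotated by $R_\alpha$ if $s$ is increasing, and by $R_{-\alpha}$ if $s$ is decreasing.

\emph{The metrics.} Insert both lenses and the twist into the round sphere. Insert also their images under the involution $\iota$ which sends $e_0$ to $-e_0$, exchanges $e_1$ and $e_2$, and fixes the other basis vectors. These six modifications have disjoint supports, and they give an $\iota$-invariant metric.

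Finally, let $O$ be the open ball of radius $1/4$ about $e_3$, and let $\mathcal E$ be the Fr\'echet space of smooth functions supported in $\overline O$. For $\psi\in\mathcal E$, change the metric on $O$ to
\[
ds^2+e^{-\psi}\sin^2\!s\;|dv|^2.
\]
The meridians through $O$ remain unit-speed geodesics. We denote the resulting metric by $h_\psi$ and its geodesic flow by $\phi_t$.

\begin{lem}\label{lem:recurrence}
If $k$ is sufficiently small, then for every $\psi\in\mathcal E$ the following hold.
\begin{itemize}
\item[(i)] There are integers $m_j\to\infty$ with $\phi_{2\pi m_j}(S_x)\to S_x$ in the $C^\infty$ topology.
\item[(ii)] Neither $x$ nor $-x$ is self-focal.
\end{itemize}
\end{lem}

\begin{proof}
Call a unit vector at $\pm x$ \emph{axial} if its angle to $e_1$ or $-e_1$ is at most $3r$. The great circles with axial initial vectors avoid $\overline O$ and the three modifications added by $\iota$. They cross the first twist only in the interior of $\{\chi=1\}$. For small $k$, the flow of $h_Z$ is close to the round flow on bounded time intervals. Hence, on a neighborhood of the axial vectors which is independent of $k$,
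\begin{equation}\label{eq:half}
\phi_\pi=\begin{cases}
R_\alpha Z&\text{for rays running from near $x$ to near $-x$ past $e_1$},\\
ZR_{-\alpha}&\text{for rays running from near $-x$ to near $x$ past $e_1$},\\
Z&\text{for rays running past $-e_1$ in either direction}.
\end{cases}
\end{equation}

Let $D_\pm\subset S_x$ be the closed caps of radius $3r$ about $\pm e_1$, and put $T_\theta=ZR_\theta Z$. For $k=0$ we would have $T_\theta=R_\theta$. So for small $k$, all the sets $T_\theta D_\pm$ lie in the neighborhood where \eqref{eq:half} holds, and $\phi_{2\pi}=T_{\pm\alpha}$ on them. Since $Z^2=\mathrm{id}$, we get
\[
\phi_{2\pi m}=T_{\pm m\alpha}\quad\text{on }D_\pm,\qquad m\geq1 .
\]

On the axial caps at $-x$, formula \eqref{eq:half} gives $\phi_{2\pi}=R_{\pm\alpha}$, so those caps are invariant. Applying $\iota$, we see that the caps of radius $3r$ about $\pm e_2$ in $S_x$ are invariant under $\phi_{2\pi}$. A ray from $x$ outside all four caps follows the gradient of $s$ to $-x$ and the gradient of $-s$ back. The twists keep it outside the caps, so it meets no lens and returns at time $2\pi$. Thus $\phi_{2\pi}$ maps $S_x\setminus(D_+\cup D_-)$ onto itself.

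Define $j_\theta$ on $S_x$ to be $T_{\pm\theta}R_{\mp\theta}$ on $D_\pm$ and the inclusion elsewhere. Near $\partial D_\pm$ the rays miss the lenses, so $T_\theta=R_\theta$ there. Hence $j_\theta(v)$ is smooth in $(\theta,v)\in(\R/2\pi\Z)\times S_x$. The map $j_0$ is the inclusion, and
\[
\phi_{2\pi m}(S_x)=j_{m\alpha}(S_x).
\]
Choosing $m_j\alpha\to0$ modulo $2\pi$ proves (i).

Suppose that $x$ is self-focal with return time $l$. The ray in the direction $e_3$ is a great circle, so $l=2\pi m$ for some $m\geq1$. The positive multiples of $m\alpha$ are dense in the circle, so $j_\theta(S_x)\subseteq S_x$ for all $\theta$. In particular $T_\pi D_+\subseteq S_x$.

Consider the vector $z\in D_+$. Its $h_Z$-geodesic is the great circle through the center of the lens at $z$, which delays it by $\tau=2\int_0^{r/2}k>0$. At time $\pi$ it is therefore at distance $\tau$ short of $-x$. The rotation $R_\pi$ moves it to the great circle through $x$ and $R_\pi z$. That circle has distance $2r$ from $\pm z$ and misses both lenses. So $T_\pi z$ is based at distance $\tau$ from $x$, a contradiction. The rays from $\pm x$ do not depend on $\psi$, so the symmetry $\iota$ gives the same conclusion for $-x$.
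\end{proof}

\subsection{Removing the other self-focal points}

The following dimension count is a finite-dimensional relative of the transversality argument in \cite[Section~3]{B2}.

\begin{lem}\label{lem:generic}
For $\psi$ in a residual subset of $\mathcal E$, no point $p\neq\pm x$ is self-focal for $h_\psi$.
\end{lem}

\begin{proof}
Call $(p,l)$ a \emph{focal pair} for $\psi$ if $h_\psi$ is a $Y^p_l$ metric. This is a closed condition on $(\psi,p,l)$. For compact $\mathcal K\subset(S^n\setminus\{\pm x\})\times(0,\infty)$, the set of $\psi$ with no focal pair in $\mathcal K$ is therefore open. By Baire's theorem it suffices to show that it is dense.

Fix $\psi$ and a focal pair $(p,l)\in\mathcal K$. No geodesic from $p$ minimizes up to time $l$, so every point of $O$ is reached from $p$ before time $l$. A geodesic tangent to a meridian at a point of $O$ is a great circle through $\pm x$, and at most one such circle contains $p$. Hence a nonempty open set of unit vectors at $p$ gives geodesics which meet $O$ before time $l$ and are not tangent to meridians there.

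A complete geodesic passes through $p$ only countably often. We can thus choose $n+2$ such loops $\gamma_i:[0,l]\to S^n$ which lie on geometrically distinct geodesics. Any two meet in finitely many points. Choose smooth functions $\eta_i\geq0$, supported in $O$, which are positive at some point of $\gamma_i$ and vanish near $p$ and near the other loops.

Let $\gamma_i^a$ be the geodesic of $h_{\psi+\sum a_j\eta_j}$ with initial vector $\dot\gamma_i(0)$. Its energy on $[0,l]$ is $l/2$ for every $a\in\R^{n+2}$. The first variation formula at $a=0$ gives
\begin{equation}\label{eq:variation}
h_\psi\Big(\dot\gamma_i(l),\frac{\partial\gamma_i^a(l)}{\partial a_j}\Big)=\frac12\int_0^l\eta_j(\gamma_i)\big(1-ds(\dot\gamma_i)^2\big)\,dt .
\end{equation}
This matrix is diagonal with positive diagonal entries.

Extend $\dot\gamma_i(0)$ to a vector field near $p$. For $(\psi',p',l')$ near $(\psi,p,l)$, let $q_i$ be the endpoint of the $h_{\psi'}$-geodesic of length $l'$ leaving $p'$ in the direction of this field. Choose smooth functions $\zeta_i$ whose differentials at $p$ are $h_\psi(\dot\gamma_i(l),\cdot)$, and put
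\[
F(\psi',p',l')=\big(\zeta_i(q_i)-\zeta_i(p')\big)_{i=1}^{n+2}\in\R^{n+2}.
\]
Then $F$ vanishes whenever $(p',l')$ is a focal pair for $\psi'$. By \eqref{eq:variation}, its derivative in the directions $\eta_j$ is invertible at $(\psi,p',l')$ for all $(p',l')$ in a compact neighborhood of $(p,l)$.

Cover the focal pairs of $\psi$ in $\mathcal K$ by the interiors of finitely many such neighborhoods. Let $E\subset\mathcal E$ be the span of all the functions $\eta_j$ that were used. For small $\eta\in E$, every focal pair of $\psi+\eta$ in $\mathcal K$ lies in one of these interiors. There the corresponding map $F$ is a submersion, so its zero set in the variables $(\eta,p',l')$ has dimension
\[
\dim E+(n+1)-(n+2)<\dim E.
\]
These zero sets project to a set of measure zero in $E$. Hence there are arbitrarily small $\eta$ for which $\psi+\eta$ has no focal pair in $\mathcal K$.
\end{proof}

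\begin{thm}\label{thm:static}
Let $n\geq3$. Every $C^\infty$ neighborhood of the round metric on $S^n$ contains a metric $h$ such that $(S^n,h)$ is a $Y^x$ manifold for some $x$ and is not a $Y^p_l$ manifold for any $p$ and $l$. The spacetime $(S^n\times\R,h-dt^2)$ is Legendrian refocusing and is not strongly refocusing.
\end{thm}

\begin{proof}
Take $h=h_\psi$, with $k$, $\alpha$ and $\psi$ small and $\psi$ as in Lemma~\ref{lem:generic}. The two lemmas show that $h$ is a $Y^x$ metric without self-focal points.

Identify the space of lightrays with the unit tangent bundle of the slice $t=0$. The sky of $(x,-2\pi m_j)$ is then $\phi_{2\pi m_j}(S_x)$, which converges smoothly to the sky of $(x,0)$. So the spacetime is Legendrian refocusing. If two distinct events had the same sky, we would have $\phi_l(S_p)=S_q$ for some $p,q$ and $l>0$. Reversing the geodesics gives $\phi_l(S_q)=S_p$, so $p$ would be self-focal.
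\end{proof}

Our methods leave the following questions open. The metrics of Section~\ref{sec:groups} depend on time, and the rotation $R_\theta$ in Section~\ref{sec:static} needs two directions normal to a great circle.

\begin{question}
Is every group in Theorem~\ref{thm:groups} the fundamental group of a $Y^x_l$ manifold? Can $n_0(G)$ be chosen independently of $G$?
\end{question}

\begin{question}
Is every $\tilde Y^x$ surface a $Y^x_l$ surface for some $l$?
\end{question}

\end{document}
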